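\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\ep{\varepsilon}
\newcommand{\calo}{\mathcal{O}}

\numberwithin{equation}{section}

\begin{document}

\title[Ito's characterization of Cayley polytopes]{A short proof of Ito's characterization of Cayley polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ito's theorem that Cayley polytopes of length $r+1$ correspond to polarized toric varieties covered by $r$-planes.
The projection onto a simplex is given by one formula, which records orders of vanishing of characters on a plane.
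We also shorten the proof of his criterion for lattice width one in terms of Seshadri constants.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Take lattice polytopes $P_0,\ldots,P_r \subset \R^{n-r}$ and place them in $\R^{n-r}\times\R^r$ over the vertices $0,e_1,\ldots,e_r$ of the standard simplex.
Their convex hull is the Cayley sum $P_0*\cdots*P_r$.
The polytopes which arise in this way, up to affine automorphisms of $\Z^n$, are the Cayley polytopes of length $r+1$.
Equivalently, they are the lattice polytopes which admit a lattice projection onto a unimodular $r$-simplex.

Ito \cite{It} showed that this property of a polytope $P$ can be read off from the associated polarized toric variety $(X_P,L_P)$.
Our aim is to simplify the proof of his theorem, which is stated in the following terms.

\begin{defn}\label{planes}
Let $(X,L)$ be a polarized variety and $r\geq 1$.
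An \emph{$r$-plane} in $X$ is a closed subvariety $Z$ with $(Z,L|_Z)\cong(\P^r,\calo_{\P^r}(1))$, and a \emph{line} is a $1$-plane.
The pair $(X,L)$ is \emph{covered by $r$-planes} if the union of its $r$-planes contains a dense open subset of $X$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.2]{It}}]\label{thm1}
An $n$-dimensional lattice polytope $P\subset\R^n$ is a Cayley polytope of length $r+1$ if and only if $(X_P,L_P)$ is covered by $r$-planes.
\end{thm}

Here $X_P$ may have arbitrary singularities and $L_P$ need not be very ample.
The case of lines on a $\Q$-factorial $X_P$ with $L_P$ very ample goes back to Casagrande and Di Rocco \cite{CD}.

The substance of the theorem is the construction of a lattice projection from an $r$-plane $Z$ meeting the torus.
We know of three published arguments.
All start from Ito's observation that the monomial sections of $L_P$ restrict to non-zero linear forms which span $H^0(Z,L_P|_Z)$.

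Ito \cite[Section 3]{It} restricts the whole section ring of $L_P$ to $Z$ and fixes a monomial order.
Taking lowest exponents gives a homomorphism of graded semigroups.
He extends it to a homomorphism of groups and extracts the projection from the part of degree zero.

Ilten and Zotine \cite[Lemma 5.2, Remark 5.3]{IZ} sort the lattice points of $P$ into classes with proportional linear forms.
They apply unique factorization to the binomial equations of the variety to show that the sorting respects affine relations.
They then count the classes and merge the surplus ones.
This gives Theorem \ref{thm1} when $L_P$ is very ample; Remark \ref{comparison} (2) explains what is missing in general.
Ilten and Levinson \cite[Section 3.2]{IL} extend the method to rational curves of any degree.

Furukawa and Ito \cite[Theorem 3.3, Remark 3.4]{FI} treat every $P$.
They list all hyperplanes of $Z$ cut out by monomial sections, and expand the divisor of each monomial of each degree in terms of this list.
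This again gives a homomorphism of graded semigroups, which they extend to groups.
Theorem \ref{thm1} follows once the number of hyperplanes is bounded from below and the surplus is discarded.

\vspace{2mm}
Each of these arguments first defines a map on the lattice points of $P$, or of the cone over $P$, and then has to turn it into a linear map.
We write down the linear map at once.
In suitable affine coordinates $y_1,\ldots,y_r$ on $Z$, it is
\begin{equation}\label{formula}
\Z^n\longrightarrow\Z^r,\qquad
w\longmapsto\bigl(\ord_{y_1}(x^w|_Z),\ldots,\ord_{y_r}(x^w|_Z)\bigr),
\end{equation}
where $x^w$ is the character of the torus with exponent $w$.
This map is additive, is defined on the whole lattice, and has a target of the right rank.
It sends $P$ onto a unimodular simplex because a polynomial of degree at most one which is divisible by $y_i$ is a scalar multiple of $y_i$.
Thus the converse direction takes one paragraph.
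It uses no sections of higher degree, semigroups, monomial orders or binomial equations, and nothing has to be extended or merged.

The choice of coordinates on $Z$ and the proof of the easy direction are taken from \cite{It}, and multiplicities along hyperplanes of $Z$ already appear in \cite{FI} and \cite{IZ}.
The simplification comes from applying just $r$ of these multiplicities directly to the characters.
Those two papers also describe all the planes meeting the torus, which we do not attempt.

\vspace{2mm}
For $r=1$, Ito gave a further characterization by the Seshadri constant $\ep(X_P,L_P;1)$ at a very general point.

\begin{thm}[{\cite[Theorem 1.3]{It}}]\label{thm2}
For an $n$-dimensional lattice polytope $P\subset\R^n$, these three conditions are equivalent:
\begin{itemize}
\item[i)] $P$ is a Cayley polytope of length $2$, that is, $P$ has lattice width one;
\item[ii)] $(X_P,L_P)$ is covered by lines;
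\item[iii)] $\ep(X_P,L_P;1)=1$.
\end{itemize}
\end{thm}

We derive this from Theorem \ref{thm1} and one chain of inequalities between multiplicities and degrees.

\vspace{2mm}
Section 2 fixes the notation, and Section 3 contains the whole proof of Theorem \ref{thm1}.
Section 4 applies the same argument to dual defects.
Theorem \ref{thm2} is proved in Section 5.

\section{Preliminaries}

\subsection{Notations and conventions}

Varieties are irreducible and defined over $\C$.
We write $e_1,\ldots,e_r$ for the standard basis of $\Z^r$, and $\Delta_r\subset\R^r$ for the convex hull of $0,e_1,\ldots,e_r$.

A non-zero $f\in\C(y_1,\ldots,y_r)$ can be written as $y_i^a g/h$ with polynomials $g,h$ not divisible by $y_i$.
The integer $a$ is the order of vanishing $\ord_{y_i}(f)$.
It satisfies $\ord_{y_i}(ff')=\ord_{y_i}(f)+\ord_{y_i}(f')$.

\subsection{Cayley polytopes}

A \emph{lattice polytope} in $\R^n$ is a polytope with vertices in $\Z^n$.
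A \emph{lattice projection} is a surjective homomorphism $\Z^n\to\Z^r$, and we use the same letter for its linear extension $\R^n\to\R^r$.
A \emph{unimodular $r$-simplex} is the image of $\Delta_r$ under an affine automorphism of $\Z^r$.
We work with the following form of the definition, as in \cite{It}.

\begin{defn}
A lattice polytope $P\subset\R^n$ is a \emph{Cayley polytope of length $r+1$} if $\pi(P)$ is a unimodular $r$-simplex for some lattice projection $\pi:\Z^n\to\Z^r$.
\end{defn}

\subsection{Toric varieties}\label{toric}

A general reference is \cite{CLS}.
For an $n$-dimensional lattice polytope $P\subset\R^n$, let $R_P\subset\C[t,x_1^{\pm1},\ldots,x_n^{\pm1}]$ be the span of the monomials $t^kx^u$ with $k\geq0$ and $u\in kP\cap\Z^n$, graded by $k$.
Then
\[
(X_P,L_P)=(\Proj R_P,\calo(1)).
\]
Translating $P$ by a lattice vector does not change this pair.
The torus $(\C^\times)^n$ acts on it.
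The dense open orbit $O_P=(\C^\times)^n$ is the locus where no monomial of $R_P$ vanishes.

Put $A=P\cap\Z^n$.
Each $u\in A$ gives a section $s_u=tx^u$ of $L_P$, and these sections have two standard properties.
\begin{itemize}
\item[(a)] The $s_u$ have no common zero.
\item[(b)] On the open torus, the $s_u$ vanish nowhere and $s_u/s_v=x^{u-v}$.
\end{itemize}
Property (b) is immediate.
Property (a) holds because a rational point of $P$ is a rational convex combination of vertices, so that every monomial of positive degree in $R_P$ has a power which is a product of sections $s_u$.

\section{Proof of Theorem \ref{thm1}}\label{main}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\pi$ be a lattice projection which maps $P$ onto a unimodular $r$-simplex.
After translating $P$ and changing the basis of $\Z^r$, we have $\pi(P)=\Delta_r$.
The graded ring homomorphism
\[
R_P\longrightarrow R_{\Delta_r}=\C[t,ty_1,\ldots,ty_r],\qquad t^kx^u\longmapsto t^ky^{\pi(u)}
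\]
is onto, because each vertex of $\Delta_r$ lifts to a vertex of $P$.
It therefore embeds $\P^r$ in $X_P$ as an $r$-plane.
No monomial is sent to zero, so this plane meets $O_P$, and its translates under the torus cover $O_P$.

\vspace{2mm}
Conversely, suppose that $(X_P,L_P)$ is covered by $r$-planes, and let $Z$ be an $r$-plane which meets $O_P$.
By (a), the linear forms $s_u|_Z$ have no common zero on $Z\cong\P^r$.
Hence $r+1$ of them, say $s_{u_0}|_Z,\ldots,s_{u_r}|_Z$, are homogeneous coordinates on $Z$.
Let $y_i=(s_{u_i}/s_{u_0})|_Z$, for $1\leq i\leq r$, be the corresponding affine coordinates.
Every character $x^w$ with $w\in\Z^n$ is a unit on $O_P$, so it restricts to a non-zero rational function on $Z$.
Thus
\[
\pi(w)=\bigl(\ord_{y_1}(x^w|_Z),\ldots,\ord_{y_r}(x^w|_Z)\bigr)
\]
defines a homomorphism $\pi:\Z^n\to\Z^r$.
For $u\in A$, property (b) shows that $x^{u-u_0}|_Z=(s_u/s_{u_0})|_Z$ is a polynomial of degree at most one in $y_1,\ldots,y_r$.
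It is either a scalar multiple of one $y_i$ or divisible by none of them, so
\[
\pi(u-u_0)\in\{0,e_1,\ldots,e_r\}.
\]
These values are attained at $u=u_0,u_1,\ldots,u_r$ respectively.
Hence $\pi$ is surjective, and taking convex hulls gives $\pi(P)=\pi(u_0)+\Delta_r$.
\end{proof}

\begin{rem}\label{comparison}
(1) With a suitable numbering, $\pi$ consists of $r$ of the coordinates of the projection constructed in \cite{FI}.
It differs in general from the projection in \cite{It}.
If $x^w|_Z=y_1+y_2$, then $\pi(w)=0$, whereas a monomial order gives $e_1$ or $e_2$.

(2) The affine relations among the points of $A$ do not suffice to produce a lattice projection.
Consider the tetrahedron with vertices $(0,0,0)$, $(1,1,0)$, $(1,0,1)$, $(0,1,1)$ from \cite[Section 4]{It}.
It has no other lattice points, so a bijection from $A$ to the vertices of $\Delta_3$ respects all affine relations.
Yet its volume is twice that of $\Delta_3$, so it is not a Cayley polytope of length $4$.
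This problem of integrality does not arise for \eqref{formula}, which is defined on all of $\Z^n$.
\end{rem}

\section{Dual defects}

The same argument applies to embedded toric varieties which need not be normal.
In this section, $A\subset\Z^n$ is any finite set whose differences generate $\Z^n$, and $N=\#A-1$.
The map $x\mapsto[x^u]_{u\in A}$ embeds $(\C^\times)^n$ in $\P^N$ as an open subset of its closure $X_A$.

The \emph{dual defect} of a projective variety $X\subset\P^N$ with dual variety $X^*$ is $N-1-\dim X^*$.
A variety of dual defect $r>0$ is covered by $r$-planes \cite[Theorem 1.18]{Te}.

\begin{cor}[{\cite[Corollary 4.2]{It}, \cite[Remark 5.3]{IZ}}]
If $X_A$ is covered by $r$-planes, and in particular if it has dual defect $r>0$, then the convex hull of $A$ is a Cayley polytope of length $r+1$.
\end{cor}

\begin{proof}
The second half of the proof of Theorem \ref{thm1} uses only (a), (b), and the fact that $P$ is the convex hull of $A$.
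The homogeneous coordinates of $\P^N$ satisfy (a) and (b) on $X_A$, so that proof applies unchanged.
\end{proof}

\section{Lattice width one and Seshadri constants}

We write $m_p(V)$ for the multiplicity of a variety $V$ at a point $p$.

\begin{defn}
For a point $p$ of a polarized variety $(X,L)$, the \emph{Seshadri constant} $\ep(X,L;p)$ is the infimum of $(L\cdot C)/m_p(C)$ over all curves $C\subset X$ through $p$.
Its value at a very general point is denoted by $\ep(X,L;1)$.
\end{defn}

The torus action shows that $\ep(X_P,L_P;1)=\ep(X_P,L_P;p)$ for every $p\in O_P$.
We use two classical facts.
\begin{itemize}
\item[(c)] There is a closed subvariety $V\subset X$ through $p$, of some dimension $k\geq1$, with $L^k\cdot V=\ep(X,L;p)^k\,m_p(V)$ \cite[Proposition 5.1.9]{La}.
\item[(d)] If $W\subset\P^N$ is a closed subvariety of positive dimension and $q\in W$, then $m_q(W)\leq\deg W$.
Equality holds only if $W$ is a union of lines through $q$ \cite[(5.11)]{Mu}.
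\end{itemize}

The equivalence of ii) and iii) is due to Chan \cite[Lemma 2.2]{Ch} for very ample line bundles, and to Ito \cite[Proposition 5.2]{It} for all base point free polarizations.
We treat only the toric case.
Like Ito, we start from a subvariety as in (c).
Fact (d) then replaces his computation on the blow-up along a whole fibre of the map given by $|L_P|$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Conditions i) and ii) are equivalent by Theorem \ref{thm1}.

Fix $p\in O_P$.
The sections $s_u$ of Subsection \ref{toric} define a morphism $\phi$ from $X_P$ to a projective space, which is finite because $L_P$ is ample.
The differences of lattice points of $P$ span $\R^n$, so by (b) the differential of $\phi$ at $p$ is injective.

Let $V$ be a closed subvariety through $p$ of dimension $k\geq1$.
Put $W=\phi(V)$ and $q=\phi(p)$, and let $\delta$ be the degree of $V\to W$.
Since the differential is injective, $\widehat{\calo}_{W,q}\to\widehat{\calo}_{V,p}$ is surjective.
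Both rings have dimension $k$, so comparing their Hilbert--Samuel functions gives $m_p(V)\leq m_q(W)$.
With (d) and the projection formula, we obtain
\begin{equation}\label{chain}
m_p(V)\ \leq\ m_q(W)\ \leq\ \deg W\ \leq\ \delta\deg W\ =\ L_P^k\cdot V.
\end{equation}
The case $k=1$ shows that $\ep(X_P,L_P;p)\geq1$.
If ii) holds, the torus action provides a line through $p$, and iii) follows.

Now assume iii) and choose $V$ as in (c).
Then equality holds throughout \eqref{chain}.
Hence $\delta=1$, and $W$ is a union of lines by (d).
Since $\delta=1$, some dense open subset $U\subset V\cap O_P$ is mapped by $\phi$ isomorphically onto an open subset of $W$.
Take a line $\ell\subset W$ which meets $\phi(U)$, and let $C$ be the closure of $U\cap\phi^{-1}(\ell)$.
The morphism $C\to\ell\cong\P^1$ is finite and birational, hence an isomorphism.
So $C$ is a line of $(X_P,L_P)$ which meets $O_P$, and its translates cover $O_P$.
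This proves ii).
\end{proof}

\end{document}
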